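\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\vp}{\varpi}
\newcommand{\pa}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Old}{Old}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{Local newforms and oldforms for unramified unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

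\begin{abstract}
For a unitary group attached to an unramified quadratic extension of $p$-adic fields, we find all irreducible representations with vectors fixed by the newform subgroups, and we compute the dimension of the fixed space at every level. In particular, newforms for even unitary groups are unique up to scalar. We also evaluate the local Ichino--Ikeda integral on the newform. There is no restriction on $p$ or on the residue field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a finite extension $F$ of $\mathbb Q_p$, for an arbitrary prime $p$, and let $E$ be its unramified quadratic extension. We write $\cO$ for the ring of integers of $E$, $\vp$ for a uniformizer of $F$, and $q$ for the order of the residue field of $F$. Newforms are understood in the sense of Dang \cite{Dang}, recalled below. The simplest form of our results is the following.

\begin{thm}\label{thm:packet}
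Let $V$ be a hermitian space over $E$. A Vogan $L$-packet of $U(V)$, tempered or not, has at most one member containing newforms, and the space of newforms in that member is one-dimensional. Every generic packet, in particular every tempered packet, has such a member.
\end{thm}

For tempered packets, assuming $p\ne2$ and $q\ge\dim V$, Dang \cite{Dang} proved that exactly one member contains newforms. Dang obtained multiplicity one for $\dim V=2$ and left the other even dimensions open. For odd $\dim V$ and $p\neq2$, multiplicity one is due to Miyauchi \cite{Miy} in dimension three and to Atobe, Oi and Yasuda \cite{AOY} for tempered representations. Cheng \cite{Cheng} extended it to generic representations and counted their oldforms. Atobe \cite{Ato} treats quasi-split even unitary groups with different compact subgroups, for which multiplicity one fails. The models for the theory are the results of Jacquet, Piatetski-Shapiro and Shalika \cite{JPSS} and Reeder \cite{Ree} for $GL_n$. Non-generic representations were treated by Roberts and Schmidt \cite{RS} for $PGSp_4$ and by Atobe, Kondo and Yasuda \cite{AKY} for $GL_n$.

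Let $\dim V=N=n+1$. Write $V=W\oplus^\perp Ee$, where $W$ contains a self-dual lattice $\Lambda$ and $\pa{e,e}=\vp^\epsilon$ with $\epsilon\in\{0,1\}$. Put $G=U(V)$, $H=U(W)$, and let $K_H\subset H$ be the stabilizer of $\Lambda$. A \emph{level} is an integer $m=\epsilon+2j$ with $j\ge0$. For such $m$ set
\[
\Lambda_m=\Lambda\oplus\cO\vp^je,\qquad K_m=\{g\in G:(g-1)\Lambda_m^\vee\subset\Lambda_m\}.
\]
These groups decrease to $K_H$. Let $\pi$ be an irreducible representation of $G$ whose $L$-parameter $\phi$ has conductor $c=c(\phi)$. If $c\equiv\epsilon\pmod2$, the elements of $\pi^{K_c}$ are the \emph{newforms} of $\pi$.

Let $m(\phi)\in\{c,c+1\}$ be the least level that is $\ge c$. Put $r=\lfloor (N+1)/2\rfloor$ and $X=q^{-2s}$. Let $\theta(X)=1+X$ for odd $N$ and $\theta(X)=1$ for even $N$. Define the polynomial
\[
h_\phi(X)=\theta(X)^{1+c-m(\phi)}\,L(s+\tfrac12,\phi)^{-1}.
\]
Let $d(\phi)$ be the largest $d$ such that $h_\phi$ is divisible by a product of $d$ polynomials of the form $1-aX+X^2$. For tempered $\phi$ we have $d(\phi)=0$.

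\begin{thm}\label{thm:dim}
Let $\pi$ be any irreducible smooth representation of $G$, with parameter $\phi$. Suppose that $\pi^{K_m}\ne0$ for some level $m$. Then the least such level is $m(\phi)$, which equals $c(\phi)$ if $N$ is even, and
\[
\dim\pi^{K_{m(\phi)+2k}}=\binom{k+r-d(\phi)-1}{k}\qquad(k\ge0).
\]
\end{thm}

Next we say which representations occur. A parameter $\phi$ has \emph{the right parity} if $N$ is odd or $c(\phi)\equiv\epsilon\pmod 2$. In that case the Gan--Gross--Prasad conjecture singles out a representation $\pi_\phi$ of $G$ in the packet of $\phi$ (see Section~\ref{sec:irr}). Let $\lambda_\phi$ be the infinitesimal character of $\phi$ and $\|\phi\|$ the norm of its Langlands exponent. Call two parameters of the right parity \emph{equivalent} if they have the same $\lambda_\phi$ and the same $h_\phi$.

\begin{thm}\label{thm:class}
In each equivalence class, $\|\phi\|$ attains its minimum at exactly one parameter. An irreducible representation of $G$ has a nonzero $K_m$-fixed vector for some $m$ if and only if it is $\pi_\phi$ for such a minimal $\phi$.
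\end{thm}

For example, let $N=2$ and let $\chi$ be a ramified character of $E^\times/F^\times$. The parameter $\chi|\cdot|^{1/2}\oplus\chi|\cdot|^{-1/2}$ is equivalent to $\chi\otimes S_2$, so its packet has no newforms. Thus genericity cannot be dropped from the last assertion of Theorem~\ref{thm:packet}.

Our last result concerns the local Ichino--Ikeda integral. Let $\eta$ be the unramified quadratic character of $F^\times$. Write $L(s,\phi)=\prod_l(1-a_lq^{-2s})^{-1}$. The Asai factors of the unramified part $\phi_u$ of $\phi$ are given by
\[
L(1,\phi_u,As^\pm)^{-1}=\prod_l(1\mp q^{-1}a_l)\prod_{l<l'}(1-q^{-2}a_la_{l'}).
\]

\begin{thm}\label{thm:period}
Let $\pi$ be tempered of conductor $c>0$, and let $v\in\pi$ be a newform of norm one. Let $\sigma$ be an irreducible tempered representation of $H$ with a $K_H$-fixed vector $w$ of norm one. If $\vol(K_H)=1$, then
\[
\int_H\pa{\pi(g)v,v}\pa{\sigma(g)w,w}\,dg
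=\frac{L(\frac12,\phi\otimes\phi_\sigma)\,\prod_{i=1}^nL(i,\eta^i)}{L(1,\sigma,Ad)\,L(1,\phi_u,As^{(-1)^N})}.
\]
\end{thm}

\begin{rmk}
By multiplicity one, the spherical character $J_{\sigma\boxtimes\pi}(1_{K_H\times K_c})$ of \cite{Dang} is $\vol(K_H)^2\vol(K_c)$ times this number. So we recover the character formula of \cite[Theorem 1.2]{Dang} for all $p$ and $q$, and its corollary on the Ichino--Ikeda integral becomes unconditional. With the measures of \cite{Dang}, our constant is $\vol(K_H)^2L(1,\eta)q^{-c(n+1)}$. The constant in the 2023 arXiv version has an extra factor $1+q^{-n}$. The case $n=1$, where $H\subset K_c$ and the integral is $1$, indicates that this factor should be omitted.
\end{rmk}

We use no transfer of orbital integrals. We view $\bigoplus_m\pi^{K_m}$ as a module over the spherical Hecke algebra of a unitary group in $N+1$ variables. A generating series of Hecke operators acts on this module through doubling zeta integrals, and their functional equation locates the generator of the module. Relations between height functions of neighbouring groups appear, for maximal quadratic lattices, in work of Murase and Sugano \cite{MS}. Doubling integrals of level one were computed by Liu \cite{Liu}. The use of the Gan--Gross--Prasad conjecture to detect fixed vectors comes from \cite{AOY}, and the Hecke algebra of $H$ was used to produce oldforms in \cite{Ree,Cheng}. We do not treat ramified $E/F$.

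Section~\ref{sec:not} fixes notation and lists the results that we quote. Section~\ref{sec:hecke} proves the identity of Hecke series and its functional equation. Section~\ref{sec:std} determines the fixed vectors in standard modules. Theorem~\ref{thm:period} is proved in Section~\ref{sec:char}, and the other three theorems in Section~\ref{sec:new}.

\section{Notations and measures}\label{sec:not}

\subsection{Notations}\label{sec:def}
We use the local Langlands correspondence \cite{Mok,KMSW} in the form \cite[Theorem 2.5.1]{CZ}. Parameters are $N$-dimensional conjugate-dual representations of $W_E\times SL_2(\C)$ of sign $(-1)^{N-1}$. The representation $S_a$ of $SL_2(\C)$ is the irreducible one of dimension $a$, and $\lambda_\phi(w)=\phi(w,\operatorname{diag}(|w|^{1/2},|w|^{-1/2}))$. Throughout,
\[
y=X+X^{-1},\qquad t=q^{-N}X,\qquad b(X)=\prod_{i=1}^N\bigl(1-(-1)^{N-i}q^{-i}X\bigr)^{-1},
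\]
and $L_\phi(X)=L(s+\frac12,\phi)$.

For an essentially square-integrable representation $\delta$ of some $GL_k(E)$, let $\ex(\delta)\in\mathbb R$ be its exponent and $\delta^*$ its conjugate dual. An \emph{ordered module} is a normalized induced representation
\[
I=\delta_1\times\dots\times\delta_k\rtimes\pi_0,\qquad \ex(\delta_1)\ge\dots\ge\ex(\delta_k)\ge0,
\]
with $\pi_0$ irreducible and tempered. Its parameter is $\phi_{\pi_0}\oplus\bigoplus_i(\phi_{\delta_i}\oplus\phi_{\delta_i^*})$. It is \emph{standard} if all exponents are positive. It is \emph{tempered} if they all vanish, and then it is a direct sum of irreducible tempered representations with that parameter.

Twisting $\delta_i$ by $|\det|^{z_i}$ gives a family $I_z$ with parameters $\phi_z$ of constant conductor. Evaluation at double coset representatives identifies all the spaces $I_z^{K_m}$. The Hecke operators and the coefficients of $L_{\phi_z}^{-1}$ are then Laurent polynomials in the $q^{z_i}$. The tempered members are Zariski dense, so polynomial identities extend from them to all $z$. We call this argument \emph{deformation}.

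\subsection{Hecke algebras and measures}
Consider a hermitian space of dimension $\ell$ that contains self-dual lattices. Its spherical Hecke algebra consists of the invariant kernels $a[\Gamma,\Gamma']$ on pairs of self-dual lattices that are finitely supported in each variable. These kernels are symmetric. The Satake isomorphism identifies the algebra with the symmetric polynomials in $x_i=\alpha_i+\alpha_i^{-1}$, $1\le i\le\lfloor\ell/2\rfloor$. The polynomials of degree $\le k$ in each variable correspond to the kernels supported on pairs with $\vp^k\Gamma\subset\Gamma'$. We denote this subspace by a subscript $\le k$.

Let $\dist(\Gamma,\Gamma')$ be the length of $\Gamma/(\Gamma\cap\Gamma')$. By the unramified computation of the doubling method \cite{GPSR,Li,LR}, the kernel $q^{-(2s+\ell)\dist}$ acts on an unramified representation $\tau$ by
\begin{equation}\label{eq:unr}
L(s+\tfrac12,\tau)\prod_{i=1}^\ell L(2s+i,\eta^{\ell-i})^{-1}.
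\end{equation}

Let $V'=V\oplus^\perp Eu$ with $\pa{u,u}=-\vp^\epsilon$, and let $G'=U(V')$. Let $\cX$ be the set of self-dual lattices in $V'$. The Hecke algebras of $G'$ and $H$ are
\[
A=\C[x_1,\dots,x_r]^{\mathfrak S_r},\qquad A_H=\C[x_2,\dots,x_r]^{\mathfrak S_{r-1}}.
\]
For $a\in A$ put $a_y=a(y,x_2,\dots,x_r)\in A_H[y]$. Let $T\in A[[X]]$ be the kernel $t^{\dist}$ on $\cX$. Formula \eqref{eq:unr} for $\ell=N+1$ reads
\begin{equation}\label{eq:T}
b\,T=\theta\,Q^{-1},\qquad Q=\prod_{i=1}^r(1-x_iX+X^2)\in A_{\le1}[X].
\end{equation}

We take $\vol(K_H)=1$. The tempered unramified $\sigma$ correspond to conjugacy classes in the compact group $Sp(2r-2)$, with eigenvalues $\alpha_i^{\pm1}$ for $2\le i\le r$. Let $d\gamma$ be the measure on these classes induced by the Haar probability measure. Macdonald's formula \cite{Mac} for the spherical Plancherel measure of $H$ is
\begin{equation}\label{eq:Pl}
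d\mu_{\rm Pl}=\frac{L(1,\sigma,Ad)}{\prod_{i=1}^nL(i,\eta^i)}\prod_{i=2}^r|\theta(\alpha_i)|^{-2}\,d\gamma .
\end{equation}

\subsection{Quoted results}
Let $\Sigma(\tau)$ be the ordered unramified principal series of $G'$ with Satake parameter $\tau$.

\smallskip\noindent\textbf{(R1)} \cite[Proposition 9.4]{GI}, following \cite{MW}. Let $I$ be an ordered module of $G$, not necessarily irreducible. For every $\tau$, the dimension of $\Hom_G(\Sigma(\tau)\otimes I,\C)$ equals the Bessel multiplicity of $\pi_0$ relative to the trivial representation of the anisotropic kernel of $G'$. This multiplicity is $0$ or $1$ \cite{AGRS,GGP}. If it is $1$, we call $\pi_0$ and $I$ \emph{distinguished}. For odd $N$ this means that $\pi_0$ is generic.

\smallskip\noindent\textbf{(R2)} \cite{BP15,BP16}. For odd $N$, a tempered packet has exactly one distinguished member on each of the two hermitian spaces. For even $N$, a tempered Vogan packet has exactly one distinguished member. With a suitable normalization, the character $\chi$ attached to this member is trivial for odd $N$. For even $N$, its value on a summand $\phi_i$ is $\varepsilon(\frac12,\phi_i,\psi^E)$, where $\psi^E$ is a character of $E$ trivial on $F$.

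\smallskip\noindent\textbf{(R3)} \cite{LR}, \cite[\S10]{GI14}, \cite{Yam}, \cite[Theorem 2.5.1]{CZ}. Let $V^\square=V\oplus(-V)$, with diagonal $V^\Delta$. For a self-dual lattice $\cL\subset V^\square$, let $f_s^\cL$ be the $U(\cL)$-fixed vector with value $1$ at the identity in the representation of $U(V^\square)$ induced from $|\det_{V^\Delta}|_E^s$. For irreducible $\pi$ put $Z(f_s)=\int_Gf_s((g,1))\pi(g)\,dg$. This is rational in $X$, and for tempered $\pi$ it converges when $\operatorname{Re}s>-\frac12$. The normalized intertwining operator $M^*$ satisfies
\[
Z(M^*f_s)=\pm\gamma(s+\tfrac12,\phi)Z(f_s),\qquad
M^*\bigl(b(X)f_s^\cL\bigr)=\kappa_\cL X^{i(\cL)}\,b(X^{-1})f^\cL_{-s},
\]
for some $\kappa_\cL\in\C^\times$ and $i(\cL)\in\mathbb Z$. The second formula is that of Gindikin and Karpelevich, combined with the normalizing factor. We use an unramified additive character, so $\gamma(s+\frac12,\phi)$ is a constant multiple of $X^{c(\phi)}L_\phi(X^{-1})/L_\phi(X)$.

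\smallskip\noindent\textbf{(R4)} \cite{Moe,MR}; see also \cite[\S2]{BHN}. A subquotient of $\rho_1\times\dots\times\rho_k\rtimes\pi_c$, with supercuspidal data, has infinitesimal character $\lambda_{\phi_{\pi_c}}\oplus\bigoplus(\phi_{\rho_i}\oplus\phi_{\rho_i^*})$. The parameter of $\pi_c$ is a multiplicity-free sum of conjugate-dual $\rho\otimes S_a$ of sign $(-1)^{N-1}$. If $\rho\otimes S_a$ occurs with $a>2$, then $\rho\otimes S_{a-2}$ occurs, and the character $\chi$ of $\pi_c$ takes opposite values on the two. If $\rho\otimes S_2$ occurs, then $\chi(\rho\otimes S_2)=-1$. We use (R4) only for Theorem~\ref{thm:class}.

\section{An explicit identity of Hecke series}\label{sec:hecke}

\subsection{Self-dual lattices}
A lattice $\Gamma\in\cX$ has \emph{level} $m=\epsilon+2j$ if $\Gamma\cap Eu=\cO\vp^ju$. By self-duality, its projection to $Eu$ is then $\cO\vp^{-j-\epsilon}u$. The vector $f=e+u$ is isotropic, and
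\[
\Gamma_m=\Lambda\oplus\cO\vp^{-j-\epsilon}f\oplus\cO\vp^ju
\]
is self-dual of level $m$, with $\Gamma_m\cap V=\Lambda_m$.

\begin{lem}\label{lem:orbit}
The lattices of level $m$ form one $G$-orbit. For $g\in G$, the number $\dist(\Gamma_m,g\Gamma_m)$ is the colength in $\Lambda_m^\vee$ of $\{x\in\Lambda_m^\vee:g^{-1}x-x\in\Lambda_m\}$. In particular, the stabilizer of $\Gamma_m$ in $G$ is $K_m$.
\end{lem}

\begin{proof}
Let $\Gamma$ have level $m$. It is the graph of an anti-isometry between the discriminant modules of $\Gamma\cap V$ and $\cO\vp^ju$, so the former is $\cO/\vp^m$. Since $E/F$ is unramified, $\Gamma\cap V$ has an orthogonal basis with norms $1,\dots,1,\vp^m$ \cite{Jac}. Hence we may assume that $\Gamma\cap V=\Lambda_m$. Then $\Gamma=\Lambda_m+\cO\vp^{-j-\epsilon}(ae+u)$ with $a\bar a\equiv1\pmod{\vp^m}$. After changing $a$ modulo $\vp^m$ we have $a\bar a=1$, so $\Gamma\in G\Gamma_m$.

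The projection $\Gamma_m\to\Lambda_m^\vee$ is onto, and its kernel $\cO\vp^ju$ lies in $g\Gamma_m$. An element $x+au\in\Gamma_m$ with $x\in V$ lies in $g\Gamma_m$ exactly when $g^{-1}x-x\in\Gamma_m\cap V$. This gives the distance.
\end{proof}

For $\Gamma\in\cX$ define $\hgt(\Gamma)$ by $\Gamma\cap Ef=\cO\vp^{\hgt(\Gamma)}f$. Let $\bar\Gamma$ be the image of $\Gamma\cap f^\perp$ in $f^\perp/Ef=W$. It is a self-dual lattice.

\begin{lem}\label{lem:dist}
If $\Gamma\in\cX$ has level at most $m=\epsilon+2j$, then
\[
\dist(\Gamma_m,\Gamma)=j+\epsilon+\hgt(\Gamma)+\dist(\Lambda,\bar\Gamma).
\]
\end{lem}

\begin{proof}
Put $Y=\Lambda\oplus\cO\vp^{-j-\epsilon}f$. Since $\vp^ju\in\Gamma$, the distance is the length of $Y/(Y\cap\Gamma)$. If $w+af\in\Gamma$ with $w\in W$, projection to $Eu$ shows that $a\in\vp^{-j-\epsilon}\cO$. So $Y\cap\Gamma$ maps onto $\Lambda\cap\bar\Gamma$ with kernel $\cO\vp^{\hgt(\Gamma)}f$.
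\end{proof}

\subsection{The module of fixed vectors}
Let $\pi$ be an admissible representation of $G$. Let $M(\pi)$ be the space of $G$-equivariant maps $\xi:\cX\to\pi$ supported on finitely many orbits. It is an $A$-module. By Lemma~\ref{lem:orbit}, the values $\xi_m=\xi(\Gamma_m)$ give
\[
M(\pi)\cong\bigoplus_m\pi^{K_m},
\]
so $M$ is an exact functor. For $v\in\pi^{K_m}$, let $[v]_m$ be the corresponding element of level $m$. Let $M_{\le m}$ be the part supported in levels $\le m$. Then $A_{\le k}M_{\le m}\subset M_{\le m+2k}$. Define
\[
Z_m=b(X)\sum_{g\in G/K_m}t^{\dist(\Gamma_m,g\Gamma_m)}\pi(g)\ \in\ 1+X\End(\pi^{K_m})[[X]],
\]
\[
\cS(\xi)=\sum_{m=\epsilon+2j}t^{-j}Z_m\xi_m\ \in\ \pi^{K_H}((X)).
\]

\begin{prop}\label{prop:S}
Let $m=\epsilon+2j$ and $\xi\in M_{\le m}$.
\begin{enumerate}
\item $(\theta Q^{-1}\xi)_m=t^j\cS(\xi)$.
\item $\cS(\xi)=t^{-j}(\xi_m+O(t))$. In particular, $\cS$ is injective.
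\item $\cS(a\xi)=a_y\,\cS(\xi)$ for all $a\in A$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (2) is clear. For a function $\varphi$ on the self-dual lattices of $W$, put $\varphi^\sharp(\Gamma)=t^{\hgt(\Gamma)}\varphi(\bar\Gamma)$. Let $\varphi_{\Lambda'}=t^{\dist(\Lambda',\cdot)}$ and $S(\xi,\Lambda')=\sum_\Gamma\varphi_{\Lambda'}^\sharp(\Gamma)\xi(\Gamma)$. By Lemma~\ref{lem:dist}, this sum converges $t$-adically, and
\[
\cS(\xi)=b\,t^\epsilon S(\xi,\Lambda),\qquad (T\xi)_m=t^{j+\epsilon}S(\xi,\Lambda).
\]
With \eqref{eq:T} this gives (1).

The stabilizer of $Ef$ in $G'$ has modulus character $|\cdot|_E^N$ on $GL(Ef)$, and $t=q^{-N}X$. So transitivity of the Satake transform gives $a\varphi^\sharp=(a_y\varphi)^\sharp$. As $A_H$ is commutative, $a_y\varphi_\Lambda=\sum_{\Lambda'}a_y[\Lambda,\Lambda']\varphi_{\Lambda'}$. The kernel $a$ is symmetric, so
\[
S(a\xi,\Lambda)=\sum_{\Lambda'}a_y[\Lambda,\Lambda']\,S(\xi,\Lambda').
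\]
Finally, $S(\xi,g\Lambda)=\pi(g)S(\xi,\Lambda)$ for $g\in H$. This proves (3).
\end{proof}

Let $a\in A_{\le1}$, and let $a'\in A_{H,\le1}$ be the coefficient of $x_1$ in $a$. Parts (2) and (3) give
\begin{equation}\label{eq:raise}
(a[v]_{m-2})_m=q^{-N}a'v\qquad(v\in\pi^{K_{m-2}}).
\end{equation}
Let $\Old_m\subset\pi^{K_m}$ be the span of these vectors, with $\Old_\epsilon=0$. Thus $\Old_m=A_{H,\le1}\pi^{K_{m-2}}$, which contains $\pi^{K_{m-2}}$. If $\Old_m=\pi^{K_m}$, then $M_{\le m}=A_{\le1}M_{\le m-2}$.

\begin{lem}\label{lem:new}
The coefficients of $Z_m$ preserve $\Old_m$. On $\pi^{K_m}/\Old_m$, the series $\theta Z_m^{-1}$ is a polynomial in $X$.
\end{lem}

\begin{proof}
Let $\xi=a[v]_{m-2}$ be as in \eqref{eq:raise}. The coefficients of $\cS(\xi)=a_yt^{1-j}Z_{m-2}v$ lie in $\Old_m$. So do those of the terms of $\cS(\xi)$ coming from levels below $m$. Hence so do those of $Z_m\xi_m$.

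Now let $v\in\pi^{K_m}$ and $\zeta=\theta Q^{-1}[v]_m$. By Proposition~\ref{prop:S}(1), $\zeta_m=Z_mv$ and $\zeta_{m+2}=tZ_mv$. Evaluate $Q\zeta=\theta[v]_m$ at $\Gamma_m$. Levels below $m$ contribute elements of $\Old_m$, and levels above $m+2$ contribute nothing. Hence $BZ_mv\equiv\theta v$ modulo $\Old_m$, where
\[
Bw=\bigl(Q([w]_m+t[w]_{m+2})\bigr)_m
\]
is polynomial in $X$. Since $Z_m$ is invertible, the lemma follows.
\end{proof}

\subsection{The functional equation}

\begin{prop}\label{prop:FE}
Let $I$ be an ordered module with parameter $\phi$ and conductor $c$. Suppose that $I^{K_m}\neq0$.
\begin{enumerate}
\item $P_m=L_\phi^{-1}Z_m$ is a polynomial of degree $m-c$ whose leading coefficient has square $1$.
\item Suppose that $I$ is tempered and $I^{K_m}\ne\Old_m$. Then $\phi$ has the right parity, $m=m(\phi)$, and $Z_m=\theta/h_\phi$ on $I^{K_m}/\Old_m$.
\end{enumerate}
\end{prop}

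\begin{proof}
By deformation and additivity, we may assume that $I=\pi$ is irreducible and tempered. The lattice
\[
\cL_m=\{(x,x')\in\Lambda_m^\vee\oplus\Lambda_m^\vee:x-x'\in\Lambda_m\}\subset V^\square
\]
is self-dual. For any self-dual $\cL$, the Iwasawa decomposition gives
\[
f_s^\cL(g')=\bigl(\vol(g'\cL\cap V^\Delta)/\vol(\cL\cap V^\Delta)\bigr)^{s+N/2}.
\]
By Lemma~\ref{lem:orbit}, it follows that $f_s^{\cL_m}((g,1))=t^{\dist(\Gamma_m,g\Gamma_m)}$. So $Z(bf_s^{\cL_m})=\vol(K_m)Z_m$ on $\pi^{K_m}$.

Write $\cL_{m+2}=g'\cL_m$ with $g'$ stabilizing $V^\Delta$. Then $|\det_{V^\Delta}g'|_E=q^2$, so $f_s^{\cL_{m+2}}$ is $q^{-2s-N}$ times the right translate of $f_s^{\cL_m}$ by $g'$. Hence $i(\cL_{m+2})=i(\cL_m)+2$. Thus $i(\cL_m)=m+i_V$ for an integer $i_V$ that depends only on $V$. Now (R3) gives
\begin{equation}\label{eq:FE}
P_m(X)=\kappa X^{k}P_m(X^{-1}),\qquad k=m+i_V-c,
\end{equation}
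with a scalar $\kappa$. Applying this twice shows that $\kappa^2=1$.

The rational function $P_m$ is holomorphic for $|X|\le1$, and $P_m(0)=1$. By \eqref{eq:FE}, it is a polynomial of degree $k$ with leading coefficient $\kappa$.

Suppose that $\pi^{K_m}\neq\Old_m$, and work on the quotient. As $\phi$ is tempered, $L_\phi$ is holomorphic for $|X|\le1$. By Lemma~\ref{lem:new}, so is $\theta P_m^{-1}$. By \eqref{eq:FE} it is then holomorphic on $\C$, hence a polynomial, and its degree is $\deg\theta-k$. Therefore
\begin{equation}\label{eq:dich}
\text{either $k=0$ and $P_m=1$,\quad or $N$ is odd, $k=1$ and $P_m=\theta$.}
\end{equation}

Both assertions follow once we know that $i_V=0$. If $\epsilon=0$, take $\pi$ unramified and $m=0$. Then $P_0=1$ by \eqref{eq:unr}, so $i_V=0$.

If $\epsilon=1$, the anisotropic kernel $V_0$ of $V$ has dimension $1$ or $2$. We choose it so that $\Lambda_1$ is the sum of hyperbolic planes and $\Lambda_1\cap V_0$. Let $\pi_0$ be a character of $U(V_0)$ trivial on $K_1\cap U(V_0)$. Then $1\times\dots\times1\rtimes\pi_0$ has a nonzero $K_1$-fixed vector supported on the double coset of the identity. So \eqref{eq:dich} applies to one of its summands with $m=1$. For even $N$, the trivial $\pi_0$ has parameter $S_2$, so $c=1$ and $i_V=0$. For odd $N$, the trivial $\pi_0$ has $c=0$, which gives $i_V\in\{-1,0\}$. A nontrivial tame $\pi_0$ has $c=1$, which gives $i_V\in\{0,1\}$. So again $i_V=0$.
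\end{proof}

\section{Newforms in standard modules}\label{sec:std}

\subsection{The fibres of the module}
For a Satake parameter $\tau$, let $\C_\tau$ be the corresponding quotient of $A$.

\begin{lem}\label{lem:fibre}
Let $I$ be an ordered module. If $I$ is not distinguished, then $M(I)\otimes_A\C_\tau=0$ for all $\tau$. If it is distinguished, this space has dimension at most $1$ for all $\tau$, and dimension $1$ on a Zariski dense set.
\end{lem}

\begin{proof}
Put $\cU=\C[\cX]$ and $\cU_\tau=\cU\otimes_A\C_\tau$. Averaging over $G$ identifies $(\cU\otimes I)_G$ with $M(I)$ as $A$-modules. So the dual of $M(I)\otimes_A\C_\tau$ is $\Hom_G(\cU_\tau\otimes I,\C)$. By (R1), it suffices to prove that $\cU_\tau$ has a finite filtration with associated graded $\Sigma(\tau)$, and that $\cU_\tau\cong\Sigma(\tau)$ for generic $\tau$.

The representation $\cU$ is generated by Iwahori-fixed vectors. By the Bernstein presentation \cite{Lus}, these form the $A$-module $\C[\alpha_1^{\pm1},\dots,\alpha_r^{\pm1}]$, which is free of rank $2^rr!$. This is also the dimension of the Iwahori-fixed part of $\Sigma(\tau)$. Hence $\cU_\tau\cong\Sigma(\tau)$ whenever $\Sigma(\tau)$ is irreducible. Traces of Iwahori--Hecke operators are regular in $\tau$, so the two have the same Jordan--H\"older factors for every $\tau$.

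Write $\Sigma(\tau)=\chi\rtimes\Sigma(\tau_0)$. Here $\chi$ collects the characters of positive exponent, grouped by exponent, and $\Sigma(\tau_0)$ is tempered, hence semisimple. By the previous paragraph for the smaller group, $Y=\chi\rtimes\cU_{\tau_0}$ has a filtration with associated graded $\Sigma(\tau)$. We show that $Y\cong\cU_\tau$.

An irreducible quotient $J$ of $Y$ is the Langlands quotient of $\chi\rtimes\rho$ for some constituent $\rho$ of $\cU_{\tau_0}$. In the Jacquet module of $J$ along the opposite parabolic, the part with the exponent of $\chi$ is $\chi\otimes\rho$ \cite[XI.2]{BW}. By second adjointness, $\rho$ is a quotient of $\cU_{\tau_0}$, so it is spherical. Then $J$ is spherical by the Gindikin--Karpelevich formula. Hence $Y$ is generated by its line of spherical vectors. So $\cU_\tau$ maps onto $Y$, and the two have the same length.
\end{proof}

\subsection{Freeness}

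\begin{thm}\label{thm:free}
Let $I$ be an ordered module with parameter $\phi$. If $I$ is not distinguished, then $M(I)=0$. If it is distinguished, then $\phi$ has the right parity, and with $m_0=m(\phi)$ the following hold.
\begin{enumerate}
\item $I^{K_m}=0$ for $m<m_0$, and $I^{K_{m_0}}=\C v_0$ is a line.
\item $Z_{m_0}v_0=\theta h_\phi^{-1}v_0$, and $v_0$ is not $A_H$-torsion.
\item For every $k\ge0$, the map $a\mapsto a[v_0]_{m_0}$ is a bijection $A_{\le k}\to M_{\le m_0+2k}$.
\end{enumerate}
\end{thm}

\begin{proof}
If $I^{K_m}\ne\Old_m$, then on the quotient $P_m$ divides $\theta L_\phi^{-1}$, by Lemma~\ref{lem:new}. Proposition~\ref{prop:FE}(1) then gives $m-c(\phi)\le N+1$. Hence $M(I)$ is finitely generated. By Lemma~\ref{lem:fibre} and Nakayama's lemma, it vanishes if $I$ is not distinguished. Otherwise it is locally cyclic with full support, hence torsion-free of rank one. Assume this from now on.

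We claim that a nonzero $v\in I^{K_m}$ on which $Z_m$ acts by a scalar series is not $A_H$-torsion. Suppose that $a'v=0$ with $0\ne a'\in A_H$. Put $a=\prod_ia'(x_1,\dots,\hat x_i,\dots,x_r)\in A$. Then $a_y$ is a multiple of $a'$, so $\cS(a[v]_m)=0$. Hence $a[v]_m=0$, a contradiction.

Suppose that $I$ is tempered. By Proposition~\ref{prop:FE}(2), the least level with fixed vectors is $m_0$, the parity is right, and $Z_{m_0}=\theta/h_\phi$. Moreover, $I^{K_m}=\Old_m$ for $m>m_0$.

Let $v,v'\in I^{K_{m_0}}$ be nonzero. As the rank is one, $a[v]_{m_0}=a'[v']_{m_0}$ for some nonzero $a,a'\in A$. Applying $\cS$ gives $a_yv=a'_yv'$. By the claim, $v$ and $v'$ are nonzero in $I^{K_H}\otimes_{A_H}\Frac A_H$. So $a/a'$ does not depend on $x_1$. Being symmetric, it is constant, and so $v'\in\C v$. This proves (1) and (2). Part (3) follows because $A_{\le1}^{\,k}=A_{\le k}$ and $M(I)$ is torsion-free.

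For general $I$, deformation gives the parity, part (1), the formula for $Z_{m_0}$, and the equality $\dim M_{\le m_0+2k}=\dim A_{\le k}$. The claim completes (2). The map in (3) is injective because $M(I)$ is torsion-free, so it is bijective.
\end{proof}

\subsection{Irreducible representations}\label{sec:irr}
By (R2) and the parity assertion of Theorem~\ref{thm:free}, each $\phi$ of the right parity is the parameter of exactly one distinguished standard module $I_\phi$ of $G$. Let $\pi_\phi$ be its Langlands quotient. Every irreducible representation is a quotient of a standard module, and $M$ is exact. So we obtain the following.

\begin{cor}\label{cor:irr}
Let $\pi$ be irreducible with parameter $\phi$, and suppose that $M(\pi)\ne0$. Then $\phi$ has the right parity and $\pi=\pi_\phi$. The least level with fixed vectors is $m_0=m(\phi)$, and $\pi^{K_{m_0}}=\C v_0$ is a line on which $Z_{m_0}=\theta/h_\phi$. Moreover, $M_{\le m_0+2k}=A_{\le k}[v_0]_{m_0}$ for all $k\ge0$.
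\end{cor}

By \eqref{eq:raise} it follows that $\pi^{K_{m_0+2k}}=A_{H,\le k}\,v_0$. So all fixed vectors are oldforms coming from $v_0$.

\section{Calculation of local characters}\label{sec:char}

\subsection{The spectral measure of the newform}
Let $\pi$ be irreducible and tempered with $M(\pi)\neq0$. Take $v_0$ of norm one, and write $h=h_\phi$. In this section we index the level $m_0+2k$ by $k$. Define linear forms on $A$ and $A_H$ by
\[
(a[v_0]_0)_0=\omega(a)v_0,\qquad \omega_H(a')=\pa{a'v_0,v_0}.
\]
The polynomial $h$ is real. It has no zero in $|X|\le1$, except possibly a simple zero at $-1$. Let $d^\times X$ be the Haar probability measure on $|X|=1$. Let $\nu$ be the finite measure on $[-2,2]$ that is the image, under $X\mapsto y$, of
\[
\tfrac12\,|X-X^{-1}|^2\,|h(X)|^{-2}\,d^\times X.
\]

\begin{prop}\label{prop:measure}
The forms $\omega$ and $\omega_H$ are given by the probability measures proportional to $\prod_{i<j}(x_i-x_j)^2\prod_id\nu(x_i)$, in $r$ and $r-1$ variables respectively.
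\end{prop}

\begin{proof}
Let $w_k=[K_{m_0}:K_{m_0+2k}]$. Real kernels are self-adjoint for the inner product $(\xi,\xi')=\sum_kw_k\pa{\xi_k,\xi'_k}$, which we extend by treating $X$ as real. Put
\[
D=X^{-r}Q=\prod_{i=1}^r(y-x_i),\qquad D_H=\prod_{i=2}^r(y-x_i).
\]
By \eqref{eq:raise}, the part of $D$ that raises the level is $D^+=-q^{-N}D_H$.

Let $\Psi^\pm=\sum_kq^{-Nk}X^{\pm k}[v_0]_k$. Proposition~\ref{prop:S}(1) and Corollary~\ref{cor:irr} give
\[
D\Psi^\pm=X^{\mp r}h(X^{\pm1})[v_0]_0
\]
for the upper sign. Each component of this is an identity of Laurent polynomials, and $D$ is invariant under $X\mapsto X^{-1}$. So it also holds for the lower sign.

Let $a\in A_{\le k}$, $\xi=a[v_0]_0$ and $\zeta=D^{-1}\xi$. Then $\zeta_0=\Omega(X)v_0$, where $\Omega=\omega(aD^{-1})$. By Proposition~\ref{prop:S}, we have $\zeta_l=X^rt^lh^{-1}a_yv_0$ for $l\ge k$. Sum $w_l\bigl(\pa{(D\zeta)_l,\Psi_l^\pm}-\pa{\zeta_l,(D\Psi^\pm)_l}\bigr)$ over $l\le k$. By self-adjointness, only the boundary term survives:
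\begin{align*}
(\xi,\Psi^\pm)-X^{\mp r}h(X^{\pm1})\Omega(X)
&=w_{k+1}\bigl(\pa{\zeta_{k+1},D^+\Psi^\pm_k}-\pa{D^+\zeta_k,\Psi^\pm_{k+1}}\bigr)\\
&=-C_kX^{r+k\pm k}\,\frac{X-X^{\pm1}}{h(X)}\,\omega_H(D_Ha_y),
\end{align*}
where $C_k=w_{k+1}q^{-2N(k+1)}$. The upper sign shows that $\Omega=X^r(\xi,\Psi^+)/h$ is a polynomial divided by $h$. Replacing $X$ by $X^{-1}$ in this formula and using the lower sign, we get
\begin{equation}\label{eq:jump}
\Omega(X)-\Omega(X^{-1})=C_k\,\frac{X-X^{-1}}{h(X)h(X^{-1})}\,\omega_H(D_Ha_y).
\end{equation}
The case $a=1$ shows that $C_k=C$ does not depend on $k$.

For a polynomial $g$, the constant term in $X$ of $(X^{-1}-X)g(y)D^{-1}$ is the coefficient of $y^{-1}$ in the expansion of $g(y)/D$ at infinity. This coefficient is $\sum_ig(x_i)/\prod_{j\ne i}(x_i-x_j)$. The function $(X^{-1}-X)g(y)\Omega(X)$ has no pole in $0<|X|\le1$. So we may compute its constant term on the unit circle, symmetrize, and use \eqref{eq:jump}:
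\[
\omega\Bigl(a\sum_i\frac{g(x_i)}{\prod_{j\ne i}(x_i-x_j)}\Bigr)=C\int g(y)\,\omega_H(D_Ha_y)\,d\nu(y).
\]
The products $g(y)a_y$ span $A_H[y]$. Express $D_H\varphi$ as a sum of such products, for $\varphi\in A_H[y]$. This gives
\begin{equation}\label{eq:sym}
\omega\Bigl(\sum_i\varphi(x_i;x_1,\dots,\hat x_i,\dots,x_r)\Bigr)=C\int\omega_H(D_H^2\varphi)\,d\nu(y).
\end{equation}

Let $\alpha(\sigma)$ be the integral in Theorem~\ref{thm:period}, with $v=v_0$. It converges absolutely and uniformly in $\sigma$ \cite[\S2]{Har}, so it is continuous. By Plancherel inversion, $\omega_H$ is given by the measure $\mu_H=\alpha\,\mu_{\rm Pl}$. We view $\mu_H$ as a symmetric measure on $[-2,2]^{r-1}$. It is absolutely continuous, so we can write
\[
\mu_H=\varrho(x_2,\dots,x_r)\prod_{2\le i<j}(x_i-x_j)^2\prod_{i\ge2}d\nu(x_i).
\]
By \eqref{eq:sym} and the density of polynomials, the measure $\prod_{j\ge2}(x_1-x_j)^2\,\nu\otimes\mu_H$ is symmetric in all $r$ variables. So $\varrho(x_2,\dots,x_r)$ is almost everywhere invariant under permutations of $x_1,\dots,x_r$, and hence is constant. This proves the statement for $\omega_H$, and \eqref{eq:sym} gives it for $\omega$.
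\end{proof}

\subsection{Proof of Theorem \ref{thm:period}}
Here $m_0=c$ and $h=\theta/L_\phi=\prod_l(1-\beta_lX)$. The $\beta_l$ are the numbers $q^{-1}a_l$, together with $-1$ if $N$ is odd. Since $c>0$, there are at most $2r-1$ of them. For at most $2r-1$ vectors, the invariants of $Sp(2r-2)$ are freely generated by the symplectic pairings. This gives Littlewood's identity
\[
\int_{Sp(2r-2)}\prod_l\det(1-\beta_l\gamma)^{-1}\,d\gamma=\prod_{l<l'}(1-\beta_l\beta_{l'})^{-1}.
\]
It holds for $|\beta_l|<1$, and by dominated convergence also when one $\beta_l$ is $-1$. By Weyl's integration formula and Proposition~\ref{prop:measure},
\[
\mu_H=\prod_{l<l'}(1-\beta_l\beta_{l'})\prod_{i=2}^r|h(\alpha_i)|^{-2}\,d\gamma.
\]
Dividing by \eqref{eq:Pl} and using continuity, we find
\[
\alpha(\sigma)=\frac{\prod_{i=1}^nL(i,\eta^i)}{L(1,\sigma,Ad)}\prod_{l<l'}(1-\beta_l\beta_{l'})\prod_{i=2}^rL_\phi(\alpha_i)L_\phi(\alpha_i^{-1}).
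\]
For odd $N$, the last two products are $L(1,\phi_u,As^-)^{-1}$ and $L(\frac12,\phi\otimes\phi_\sigma)$. For even $N$, the parameter $\phi_\sigma$ also contains the trivial character. The last two products are then $L_\phi(1)L(1,\phi_u,As^+)^{-1}$ and $L_\phi(1)^{-1}L(\frac12,\phi\otimes\phi_\sigma)$. The theorem follows in both cases.\qed

\section{Newforms}\label{sec:new}

\subsection{Proof of Theorem \ref{thm:packet}}
Newforms can occur only on the space $V$ with $\epsilon\equiv c(\phi)\pmod 2$. By Corollary~\ref{cor:irr}, they occur there only in $\pi_\phi$, and they form at most a line. If $\phi$ is generic, its standard modules are irreducible \cite[Proposition 9.1]{GI}. Then $\pi_\phi=I_\phi$ contains newforms by Theorem~\ref{thm:free}.\qed

\subsection{Proof of Theorem \ref{thm:dim}}
By Corollary~\ref{cor:irr}, only the dimension formula remains. Define $\omega$ for $I_\phi$ as in Section~\ref{sec:char}. It does not change on passing to $\pi=\pi_\phi$.

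Corollary~\ref{cor:irr} also applies to the contragredient of $\pi$, whose fixed spaces are dual to those of $\pi$. Choose $\tilde v_0$ in the lowest one with $\pa{v_0,\tilde v_0}=1$. The weights $w_k$ define a perfect pairing between the two spaces $M_{\le m_0+2k}$, and $(a[v_0]_{m_0},a'[\tilde v_0]_{m_0})=\omega(aa')$. So $\dim M_{\le m_0+2k}$ is the rank of the form $\omega(aa')$ on $A_{\le k}$.

Write $h=h_\phi$, which has degree at most $2r$. For $l\ge r-1$, consider the Bernstein--Szeg\H{o} polynomials \cite[\S2.6]{Sze}
\[
p_l(y)=\frac{X^{-l-1}h(X)-X^{l+1}h(X^{-1})}{X^{-1}-X}.
\]
They have degree at most $l$, and they are monic of degree $l$ for $l\ge r$. Let $\mathsf B$ be the $r\times r$ B\'ezout matrix of $p_r$ and $p_{r-1}$. Multiplication by the Vandermonde determinant identifies $A_{\le k}$ with $\bigwedge^r\C[y]_{<r+k}$. We use the basis of wedges of $1,y,\dots,y^{r-1},p_r,\dots,p_{r+k-1}$.

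We claim that the Gram matrix of $\omega(aa')$ in this basis is block diagonal, with one block for each subset of $\{p_r,\dots,p_{r+k-1}\}$. The block of a subset with $l$ elements is $\bigwedge^l\mathsf B$, up to signs and reordering. By deformation, it is enough to check this in the tempered case.

In that case, for a polynomial $g$, symmetrization shows that $\int gp_l\,d\nu$ is the constant term of $g(y)(X^{-1}-X)X^{l+1}/h(X)$. If $\deg g\le l$, this is the coefficient of $y^l$ in $g$. So the $p_l$ with $l\ge r$ are orthonormal, and they are orthogonal to $\C[y]_{<r}$. The Christoffel--Darboux formula shows that $\mathsf B$ is the inverse of $\mathsf H=(\int y^{i+j}d\nu)_{0\le i,j<r}$. By Proposition~\ref{prop:measure}, the form on two wedges is $\det(\int g_ig'_j\,d\nu)/\det\mathsf H$. So the blocks are $\bigwedge^{r-l}\mathsf H/\det\mathsf H$, and Jacobi's identity for complementary minors proves the claim.

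The rank of $\mathsf B$ is $r-\deg\gcd(p_r,p_{r-1})$. We have $p_r-Xp_{r-1}=X^{-r}h(X)$, and $1,X$ is a basis of $\C[X^{\pm1}]$ over $\C[y]$. So the common divisors of $p_r$ and $p_{r-1}$ are the polynomials in $y$ that divide $h$ in $\C[X^{\pm1}]$. Thus $\mathsf B$ has rank $r-d(\phi)$, and
\[
\dim M_{\le m_0+2k}=\sum_l\binom kl\binom{r-d(\phi)}l=\binom{k+r-d(\phi)}{k}.
\]
Taking differences in $k$ proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:class}}
Let $\phi$ have the right parity. Exactly one irreducible subquotient of $I_\phi$ has a nonzero $K_{m(\phi)}$-fixed vector. By Corollary~\ref{cor:irr}, it is $\pi_{\phi^\circ}$ for a parameter with $m(\phi^\circ)=m(\phi)$ and $h_{\phi^\circ}=h_\phi$. By (R4), $\phi^\circ$ is equivalent to $\phi$.

We have $M(\pi_\phi)\ne0$ if and only if $\phi^\circ=\phi$. Otherwise $\|\phi^\circ\|<\|\phi\|$, because the other constituents of a standard module have smaller Langlands exponent than its quotient \cite[XI.2.13]{BW}. So it suffices to show that $\pi_{\phi^\circ}$ depends only on $\lambda_\phi$ and $h_\phi$.

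We use the following consequence of Theorem~\ref{thm:free}. Let $\pi_0$ be irreducible and tempered, and let the $\delta_i$ have arbitrary exponents. Then $M(\delta_1\times\dots\times\delta_k\rtimes\pi_0)$ has rank one over $A$ if $\pi_0$ is distinguished, and is zero otherwise. Indeed, this representation has the same Jordan--H\"older factors as an ordered module.

\smallskip\noindent\emph{Step 1: $\lambda_\phi$ determines the cuspidal support of $I_\phi$.}
Embed $I_\phi$ in $\rho_1\times\dots\times\rho_k\rtimes\pi_c$, with supercuspidal data. Then $\pi_c$ is distinguished. For irreducible conjugate-dual $\rho$, with inertia invariants $\rho^{I_E}$, we have $\varepsilon(\frac12,\rho,\psi^E)^2=1$ and
\[
\varepsilon(\tfrac12,\rho\otimes S_a,\psi^E)=\varepsilon(\tfrac12,\rho,\psi^E)^a\det(-\mathrm{Frob}\mid\rho^{I_E})^{a-1}.
\]
This depends only on the parity of $a$. For $a=2$, it equals $-1$ only when $\rho$ is trivial. By (R2) and (R4), the parameter of $\pi_c$ is therefore a sum of distinct $\rho\otimes S_1$, possibly together with $1\otimes S_2$ when $N$ is even.

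The $\rho$ that occur are the irreducible conjugate-dual representations of odd multiplicity in $\lambda_\phi$. Since $1\otimes S_2$ has conductor $1$, its presence is decided by the congruence $c(\phi_{\pi_c})\equiv\epsilon\pmod 2$. So $\lambda_\phi$ determines $\pi_c$, and then also the multiset of pairs $\{\rho_i,\rho_i^*\}$.

Let $J$ be an ordered module induced from this cuspidal support. It is unique up to isomorphism. Indeed, factors with equal exponents commute, and $\rho\rtimes\pi_c\cong\rho^*\rtimes\pi_c$ for unitary $\rho$.

\smallskip\noindent\emph{Step 2: there is an injection $M(I_\phi)\to M(J)$ that is $A$-linear, preserves levels, and commutes with the Hecke algebra of each pair $(G,K_m)$.}
Maps induced by $G$-homomorphisms have the last three properties. So do their inverses, when these exist. We compose such maps, each of which is an isomorphism over $\Frac A$. The composite is injective because $M(I_\phi)$ is torsion-free. We start with the embedding of Step 1 and put the $\rho_i$ in order by two kinds of moves.

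Suppose that $\ex(\rho_i)<\ex(\rho_{i+1})$. Then $\rho_i\times\rho_{i+1}$ is either isomorphic to $\rho_{i+1}\times\rho_i$, or has an essentially square-integrable quotient that embeds in $\rho_{i+1}\times\rho_i$. After induction, each representation involved gives a module of rank one. So we may exchange $\rho_i$ and $\rho_{i+1}$.

Suppose that $\ex(\rho_k)<0$. If $\rho_k\rtimes\pi_c$ is irreducible, it is isomorphic to $\rho_k^*\rtimes\pi_c$. Otherwise it has length two, with a square-integrable quotient $\pi_1$ and a subrepresentation $\pi_2$, and $\rho_k^*\rtimes\pi_c$ has subrepresentation $\pi_1$ and quotient $\pi_2$. If $\pi_1$ is distinguished, we use the map through $\pi_1$, as before. If not, $M(\rho_1\times\dots\times\rho_{k-1}\rtimes\pi_1)=0$. Then the map through $\pi_2$ in the opposite direction is bijective on $M$, and we use its inverse. So we may replace $\rho_k$ by $\rho_k^*$.

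Each move lowers the number of positive roots that are negative on $(\ex(\rho_i))_i$. So the process ends at $J$.

\smallskip\noindent\emph{Step 3: the image of $v_0$.}
Write $m(\phi)=\epsilon+2j$, and let $w\in J^{K_{m(\phi)}}$ be the image of $v_0$. Let $v_J$, $h_J$ and $j_J$ be the corresponding data for $J$. By Theorem~\ref{thm:free}, the element $[w]$ equals $a[v_J]$ for some nonzero $a\in A$. Applying $\cS$ gives
\[
a_y\,v_J=t^{\,j_J-j}\,\frac{h_J(X)}{h_\phi(X)}\,w .
\]
Since $v_J$ is not $A_H$-torsion, $a_y$ is the product of $X^{j_J-j}h_J/h_\phi$ and a nonzero element of $\Frac A_H$. So $X^{j_J-j}h_J/h_\phi$ is a polynomial $g(y)$. This condition determines $j$, and hence $g$, from $h_\phi$ and $J$.

The quotient $a/\prod_ig(x_i)$ is symmetric and does not depend on $x_1$, so it is constant. Thus $m(\phi)$ and the line $\C w$ depend only on $\lambda_\phi$ and $h_\phi$. As a module over the Hecke algebra of $(G,K_{m(\phi)})$, this line is isomorphic to $\pi_{\phi^\circ}^{K_{m(\phi)}}$. That module determines $\pi_{\phi^\circ}$.\qed

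\end{document}
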